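\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\QBan}{G_{aut}^+}
\newcommand{\QBic}{G_{aut}^*}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Vertex-transitive graphs without quadrangles]{Vertex-transitive graphs without quadrangles have no quantum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite connected vertex-transitive graph without cycles of length four has no quantum symmetry. This applies, for example, to every connected Cayley graph of girth at least five. We deduce that $K_4$, $K_{3,3}$ and the cube are the only connected cubic arc-transitive graphs with quantum symmetry, and that a connected $2$-arc-transitive graph of valency $k$ with quantum symmetry has at most $2^k$ vertices. Furthermore, we show that Bichon's quantum automorphism group is classical for all vertex-primitive graphs and for all distance-regular graphs that are not complete multipartite. The main tool is a nodal domain argument for the second largest eigenvalue of the graph.
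\end{abstract}

\maketitle

\section*{Introduction}

The automorphisms of a finite graph are the permutation matrices that commute with its adjacency matrix. Allowing the entries to be non-commuting projections leads to the quantum automorphism groups of Bichon \cite{Bic} and Banica \cite{Ban}. A graph has no quantum symmetry if the entries in Banica's definition are forced to commute. The problem of deciding this has been studied above all for vertex-transitive graphs. There are results for graphs of small order \cite{BB, Schanz, SPet}, for circulant graphs of prime order \cite{BBCh, Mar}, for several families of Cayley graphs of abelian groups \cite{Gro} and for $3$-transitive graphs \cite{SY}. For Bichon's version, see also \cite{HKM}. The classical automorphism group alone does not decide the problem, since there are asymmetric graphs with quantum symmetry \cite{DRS}.

Our starting point is Schmidt's article \cite{S} on distance-transitive graphs. He observed that, in a graph of girth at least five, the generators belonging to adjacent vertices commute. Treating the remaining distances one at a time, he then showed that the odd graphs, the Moore graphs of diameter two and nine of the twelve cubic distance-transitive graphs have no quantum symmetry. These arguments use the particular way in which the cycles of each graph fit together. In this article we show that neither this information nor distance-transitivity is needed: vertex-transitivity and the absence of quadrangles are enough.

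A graph of large girth looks locally like a tree, and trees typically have quantum symmetry. Thus the proof has to use a global feature of the graph. We use its second largest eigenvalue. If generators of adjacent vertices commute, a non-vanishing commutator of coefficients of this eigenspace produces two eigenvectors whose supports do not touch. This is an extremal case of the discrete nodal domain theorem, and we describe its consequences for an arbitrary connected graph.

Our results also bear on the quantum isomorphisms studied in quantum information theory \cite{LMR, MRV}. Between connected vertex-transitive graphs without quadrangles, quantum isomorphism turns out to be the same as isomorphism.

\section{Main results}\label{main}

The general tools are developed in Section \ref{tools}. We apply them to vertex-transitive graphs in Section \ref{vt} and to distance-regular graphs in Section \ref{drg}. A \emph{quadrangle} is a cycle of length four, not necessarily induced. Our main theorem is the following.

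\begin{thm}\label{thmA}
A finite connected vertex-transitive graph without quadrangles has no quantum symmetry.
\end{thm}

None of the assumptions can be dropped, as Table \ref{table} shows. Each graph in the table has two non-trivial automorphisms with disjoint supports, and hence has quantum symmetry by \cite{SFold}. For the last graph, which is $4$-regular, edge-transitive and of girth eight, one lets the transpositions $(1\,2)$ and $(3\,4)$ act on the first coordinate.

\begin{table}[h]
\small
\begin{tabular}{lccc}
\toprule
Name of $\Gamma$ & Connected & Vertex-transitive & No quadrangle\\
\midrule
$2K_2$ & no & yes & yes\\
$C_4$ & yes & yes & no\\
Incidence graph of the vertices & yes & no & yes\\
\quad and maximal cliques of $H(4,4)$ &&&\\
\bottomrule
\end{tabular}
\vspace{0.1cm}
\caption{Graphs with quantum symmetry.}\label{table}
\end{table}

The next corollary extends \cite[Theorem 1.5]{S} from the twelve cubic distance-transitive graphs to the infinitely many cubic arc-transitive graphs, and gives an analogue for every valency. The bound in (ii) is attained by the hypercubes \cite{BBCo}.

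\begin{cor}\label{corB}
Let $\Gamma$ be a connected graph with quantum symmetry.
\begin{itemize}
\item[(i)] If $\Gamma$ is cubic and arc-transitive, then $\Gamma$ is $K_4$, $K_{3,3}$ or the cube.
\item[(ii)] If $\Gamma$ is $2$-arc-transitive of valency $k$, then $\Gamma$ has at most $2^k$ vertices.
\end{itemize}
\end{cor}

\begin{cor}\label{corC}
Two connected vertex-transitive graphs without quadrangles are quantum isomorphic if and only if they are isomorphic.
\end{cor}

The remaining results allow quadrangles. They concern Bichon's quantum group $\QBic(\Gamma)$, in which generators of adjacent vertices commute by definition. The first one shows that, in the strategy of \cite[Section 4]{S}, only the distance one ever has to be checked, apart from complete multipartite graphs. No transitivity is assumed.

\begin{thm}\label{thmD}
Let $\Gamma$ be a distance-regular graph which is not complete multipartite. Then $\QBic(\Gamma)=\Aut(\Gamma)$. In particular, $\Gamma$ has no quantum symmetry if its girth is at least five, or if adjacent vertices have exactly one common neighbor.
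\end{thm}

For instance, this covers the Tutte $12$-cage, which is asked about in \cite{S}.

\begin{thm}\label{thmE}
Let $\Gamma$ be a graph with at least one edge. Then every primitive quantum subgroup of $\QBic(\Gamma)$ is classical. In particular, $\QBic(\Gamma)=\Aut(\Gamma)$ if $\Aut(\Gamma)$ is primitive on the vertices.
\end{thm}

Finally, we obtain a partial converse to the criterion of \cite{SFold}.

\begin{thm}\label{thmF}
Let $\Gamma$ be a connected graph such that any two distinct vertices are distinguished by some eigenvector for the second largest eigenvalue. If $\QBic(\Gamma)\neq\Aut(\Gamma)$, then $\Gamma$ has two non-trivial automorphisms whose supports are disjoint and not joined by an edge.
\end{thm}

We leave two questions open. Does Theorem \ref{thmA} remain true if only the quantum automorphism group is assumed to be transitive? Are there, for each $k$, only finitely many connected vertex-primitive graphs of valency $k$ with quantum symmetry?

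\section{Preliminaries}

\subsection{Finite graphs}
All graphs $\Gamma=(V,E)$ are finite and undirected, without loops or multiple edges. We write $\eps$ for the adjacency matrix and $x\sim y$ if $(x,y)\in E$. A graph has no quadrangle if and only if distinct vertices have at most one common neighbor. The \emph{boundary} $\partial S$ of $S\subseteq V$ is the set of vertices outside $S$ having a neighbor in $S$. Two subsets of $V$ are \emph{separated} if they are disjoint and no edge joins them.

Distance-regular graphs are connected. If $d(x,y)=i$ in such a graph, then $c_i$, $a_i$, $b_i$ denote the numbers of neighbors of $y$ at distance $i-1$, $i$, $i+1$ from $x$, see \cite{BCN}.

\subsection{Quantum automorphism groups of finite graphs}
A \emph{magic unitary} is a square matrix of projections in a unital $*$-algebra such that, in each row and each column, the entries are pairwise orthogonal and sum to $1$.

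\begin{defn}
A \emph{quantum permutation group} $G$ on $V$ is given by a Hopf $*$-algebra $\cO(G)$ generated by the entries of a magic unitary $u=(u_{ij})_{i,j\in V}$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. It is \emph{classical} if $\cO(G)$ is commutative, in which case $\cO(G)$ is the function algebra of a permutation group on $V$.
\end{defn}

The antipode maps $u_{ij}$ to $u_{ji}$. The Haar state $h$ is faithful on $\cO(G)$ and satisfies $(\id\otimes h)\Delta=(h\otimes\id)\Delta=h(\cdot)1$, see \cite{DK}. The condition $u_{ij}\neq0$ defines an equivalence relation on $V$ whose classes are the \emph{orbits} of $G$, see \cite{LMR}.

For a scalar matrix $T$ we have $(Tu-uT)_{il}=\sum_{j,k}(T_{ik}-T_{jl})u_{ij}u_{kl}$. This gives the well-known equivalence
\begin{equation}\label{inter}
Tu=uT\quad\Longleftrightarrow\quad u_{ij}u_{kl}=0\ \text{ whenever }T_{ik}\neq T_{jl}.
\end{equation}
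In particular, if $T$ commutes with $u$, then its diagonal is constant on orbits. Its transpose and every matrix obtained by applying a function to its entries commute with $u$ as well.

\begin{defn}[\cite{Ban, Bic}]
We write $G\subseteq\QBan(\Gamma)$ if $u\eps=\eps u$. We write $G\subseteq\QBic(\Gamma)$ if, in addition, the entries of row $i$ commute with those of row $k$ whenever $i\sim k$. The quantum groups $\QBan(\Gamma)$ and $\QBic(\Gamma)$ are the universal ones with these properties. The graph has \emph{no quantum symmetry} if $\QBan(\Gamma)$ is classical.
\end{defn}

Applying the antipode, we see that columns of adjacent vertices also commute if $G\subseteq\QBic(\Gamma)$. The next lemma is what the proof of \cite[Theorem 3.4]{S} shows.

\begin{lem}[Schmidt]\label{quad}
If $\Gamma$ has no quadrangle, then $\QBan(\Gamma)=\QBic(\Gamma)$.
\end{lem}

\begin{proof}
Let $i\sim k$ and $j\neq p$. The product $u_{ij}u_{kl}u_{ip}$ vanishes unless $l$ is a common neighbor of $j$ and $p$. There is at most one such $l$, and the sum over all $l$ is $u_{ij}u_{ip}=0$. So all these products vanish. Therefore $u_{ij}u_{kl}=u_{ij}u_{kl}u_{ij}$, which is selfadjoint.
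\end{proof}

\subsection{Invariant partitions}
For $f\in\C^V$ we put $(uf)_i=\sum_j u_{ij}f(j)$. For each $i$, the map $f\mapsto(uf)_i$ is a unital $*$-homomorphism.

A partition of $V$, or of an orbit, is \emph{invariant} if the functions that are constant on its blocks form a subrepresentation of $u$. By unitarity, this means that averaging over the blocks commutes with $u$. By \eqref{inter}, it also means that the $0$-$1$ matrix of the equivalence relation commutes with $u$. For blocks $s,t$ we may then put
\begin{equation}\label{block}
\bar u_{st}=\sum_{l\in t}u_{il}=\sum_{k\in s}u_{kj}\qquad(i\in s,\ j\in t\text{ arbitrary}).
\end{equation}
We call $\bar u$ the \emph{block matrix}. It defines a quantum permutation group on the set of blocks. Note that row $s$ of $\bar u$ lies in the span of row $i$ of $u$ for every $i\in s$. We call $G$ \emph{primitive} if it has one orbit and only the two trivial invariant partitions.

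For a Hopf $*$-subalgebra $\cQ\subseteq\cO(G)$, let
\[
F(\cQ)=\{f\in\C^V \mid (uf)_i\in\cQ\text{ for all }i\in V\}.
\]
Part (ii) of the following lemma is an instance of a general fact about the center of a Hopf algebra, compare \cite{CK}.

\begin{lem}\label{blocks}
Let $\cQ\subseteq\cO(G)$ be a Hopf $*$-subalgebra.
\begin{itemize}
\item[(i)] The space $F(\cQ)$ is stable under all matrices commuting with $u$. It consists of the functions constant on the blocks of an invariant partition which refines the orbits. We call these blocks the \emph{$\cQ$-blocks}.
\item[(ii)] If all $(uf)_i$ lie in the center of $\cQ$, then $f\in F(\cZ)$ for some commutative Hopf $*$-subalgebra $\cZ$.
\end{itemize}
\end{lem}

\begin{proof}
Clearly $F(\cQ)$ is a $*$-subalgebra of $\C^V$ which contains the indicator functions of the orbits and is stable under matrices commuting with $u$. Let $f\in F(\cQ)$, let $\psi$ be a linear functional on $\cO(G)$ and put $f'(k)=\psi((uf)_k)$. Since $\Delta((uf)_i)=\sum_k u_{ik}\otimes(uf)_k$, we get
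\[
(uf')_i=(\id\otimes\psi)\Delta((uf)_i)\in\cQ.
\]
Hence $F(\cQ)$ is a subrepresentation, and (i) follows.

If all $(uf)_k$ are central in $\cQ$, then $\Delta((uf)_i)$ commutes with $\Delta(\cQ)$ and with $1\otimes\cQ$. These generate $\cQ\otimes\cQ$, so $(uf')_i$ is central in $\cQ$. Thus the functions in (ii) form a unital $*$-subalgebra and a subrepresentation. The block matrix of the corresponding partition generates $\cZ$.
\end{proof}

\section{Tools for proving commutativity: the second eigenvalue}\label{tools}

In this section, $\Gamma$ is a connected graph with at least two vertices and $G\subseteq\QBic(\Gamma)$. Let $\xi$ be a positive eigenvector for the largest eigenvalue of $\eps$. Let $\theta$ be the second largest eigenvalue, $W\subseteq\R^V$ its eigenspace and $P$ the orthogonal projection onto $W$. We put $v_x=Pe_x$, so that $f(x)=\langle f,v_x\rangle$ for $f\in W$. Since $P$ is a polynomial in $\eps$, it commutes with $u$. Hence the elements $(uf)_i$ with $f\in W$, $i\in V$ generate a Hopf $*$-subalgebra $\cO_W$.

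\subsection{Eigenvectors with separated supports}

\begin{defn}
A \emph{page} is a non-empty set $C\subseteq V$ inducing a connected subgraph with largest eigenvalue $\theta$. We denote by $\xi_C$ the positive eigenvector of this subgraph, extended by zero and normalized by $\langle\xi_C,\xi\rangle=1$. For $B\subseteq V$, let $W_B$ be the span of the vectors $\xi_C-\xi_{C'}$, where $C,C'$ are pages with boundary $B$.
\end{defn}

A page $C$ is a proper subset of $V$, so $\partial C\neq\emptyset$. It is a component of $\Gamma-\partial C$, so distinct pages with the same boundary are separated. It follows that
\begin{equation}\label{bd}
\partial(\supp f)=B\qquad\text{for all }0\neq f\in W_B.
\end{equation}
The next lemma is a variant of the discrete nodal domain theorem, compare \cite{Fie} and \cite[Section 2]{HLS}.

\begin{lem}\label{nodal}
\begin{itemize}
\item[(i)] Separated pages $C,C'$ have the same boundary, and $\xi_C-\xi_{C'}\in W$. In particular $W_B\subseteq W$.
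\item[(ii)] If $f,g\in W$ are non-zero and have separated supports, then $f,g\in W_B$ for some $B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a,a'\geq0$ be vectors with connected, separated supports and $\langle a,\xi\rangle=\langle a',\xi\rangle=1$. Assume that $(\eps-\theta)a\geq0$ and $(\eps-\theta)a'\geq0$ entrywise. Then $z=a-a'$ is orthogonal to $\xi$, and
\[
\langle z,(\eps-\theta)z\rangle=\langle a,(\eps-\theta)a\rangle+\langle a',(\eps-\theta)a'\rangle\geq0.
\]
On $\xi^\perp$, the matrix $\eps-\theta$ is negative semidefinite with kernel $W$. Hence $z\in W$ and both summands vanish. So $(\eps-\theta)a$ vanishes on $\supp a$, which shows that $\supp a$ is a page and that $(\eps-\theta)a$ has support $\partial(\supp a)$. The same holds for $a'$. Since $(\eps-\theta)a=(\eps-\theta)a'$, the two boundaries agree.

Taking $a=\xi_C$ and $a'=\xi_{C'}$ gives (i). For (ii), let $C$ be a component of $\{f>0\}$ or of $\{f<0\}$, and let $a$ be the normalized restriction of $|f|$ to $C$. The equation $\eps f=\theta f$ gives $(\eps-\theta)a\geq0$. Choose $a'$ in the same way for $g$. We see that all these components are pages with one common boundary $B$. Thus $f$ and $g$ are linear combinations of vectors $\xi_C$ with $\partial C=B$. The coefficients sum to zero because $f,g\perp\xi$.
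\end{proof}

\subsection{Linked pairs}

For $a,b\in\cO(G)$, let $R(a,b)\subseteq W$ be the real span of the functions
\[
l\longmapsto\psi\big(a\,(uP)_{kl}\,b\big),
\]
where $k\in V$ and $\psi:\cO(G)\to\R$ is real-linear. A vector $f\in W$ is orthogonal to $R(a,b)$ if and only if $a(uf)_kb=0$ for all $k$. We also have $R(a'a,bb')\subseteq R(a,b)$.

\begin{defn}
Put $R(j,p)=\sum_iR(u_{ij},u_{ip})$ for $j,p\in V$. The pair $(j,p)$ is \emph{linked} if $v_j\neq v_p$ and $R(j,p)\neq0$.
\end{defn}

Taking adjoints shows $R(j,p)=R(p,j)$. For $f,g\in W$ we have
\begin{equation}\label{comm}
\big[(ug)_i,(uf)_k\big]=\sum_{j,p}\big(g(j)-g(p)\big)\,u_{ij}(uf)_ku_{ip}.
\end{equation}
So this commutator vanishes unless there is a linked pair $(j,p)$ with $g\not\perp v_j-v_p$ and $f\not\perp R(j,p)$.

The next proof starts by inserting a partition of unity and moving it past a commuting generator, an idea taken from \cite[Lemma 3.6]{S}.

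\begin{lem}\label{linked}
Let $(j,p)$ be linked. Then there are distinct pages $C\ni j$ and $C'\ni p$ with the same boundary $B$ such that
\begin{itemize}
\item[(i)] $R(j,p)\subseteq W_B$, and all vectors in $R(j,p)$ vanish on $C\cup C'$,
\item[(ii)] the reflection of $W$ along $\alpha=\xi_C-\xi_{C'}$ interchanges $v_j$ and $v_p$,
\item[(iii)] $j$ and $p$ have the same neighbors in $B$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D$ be the union of the supports of the vectors $\eps^m(e_j-e_p)$, $m\geq0$. Let $x\in D$, and let $l=x$ or $l\sim x$. Since the columns $x$ and $l$ commute, we have
\[
u_{ij}u_{kl}u_{ip}=\sum_y u_{ij}u_{yx}\,u_{kl}\,u_{yx}u_{ip}
\]
for all $i,k$. By \eqref{inter}, a non-zero summand would require $(\eps^m)_{jx}=(\eps^m)_{iy}=(\eps^m)_{px}$ for all $m$, contradicting $x\in D$. Hence $u_{ij}u_{kl}u_{ip}=0$. Using $uP=Pu$, we conclude that the support of every $f\in R(j,p)$ is separated from $D$.

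The non-zero vector $g=v_j-v_p=P(e_j-e_p)$ is supported in $D$. By Lemma \ref{nodal} and \eqref{bd}, we get $g\in W_B$ and $R(j,p)\subseteq W_B$, where $B=\partial(\supp g)$. We also have $B=\partial(\supp f)$ for $0\neq f\in R(j,p)$, so $B\cap D=\emptyset$. This gives $j,p\notin B$ and (iii).

All vectors $\eps^m(e_j-e_p)$ vanish on $B$. By induction on $m$, they are supported in the components of $\Gamma-B$ containing $j$ or $p$. Thus the same holds for $g$. But $\supp g$ is a union of at least two pages with boundary $B$. So $j$ and $p$ lie in distinct such pages $C,C'$, and $g$ is a multiple of $\alpha$. This proves (i). Finally, $u_{ij}$ and $u_{ip}$ are both non-zero for some $i$. Hence $\|v_j\|^2=P_{ii}=\|v_p\|^2$, and (ii) follows.
\end{proof}

We call such a vector $\alpha$ a \emph{root} and $B$ its \emph{binding}. We write $\sigma_\alpha$ for the reflection along $\alpha$. By (i), a binding is the boundary of at least four pages.

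\begin{lem}\label{move}
Let $\alpha$ be a root. For every edge $(x,y)$ there is an edge $(x',y')$ with $v_{x'}=\sigma_\alpha v_x$ and $v_{y'}=\sigma_\alpha v_y$.
\end{lem}

\begin{proof}
Let $j,p,C,C',B$ be as in Lemma \ref{linked}.\\

\noindent\emph{Step 1: Every neighbor $j'\in C$ of $j$ is linked to a neighbor $p'\in C'$ of $p$.}\\
Choose $i$ with $R(u_{ij},u_{ip})\neq0$. We have $u_{ij}=\sum_{i'\sim i}u_{ij}u_{i'j'}$, and $u_{ip}=\sum_{p'\sim p}u_{i'p'}u_{ip}$ for each $i'\sim i$. Hence there are $i'\sim i$ and $p'\sim p$ with
\[
0\neq R(u_{ij}u_{i'j'},\,u_{i'p'}u_{ip})\subseteq R(j',p')\cap R(j,p).
\]
The inclusion in $R(j,p)$ holds because the rows $i$ and $i'$ commute. Since $p'\in C'\cup B$, we have $\alpha(j')>0\geq\alpha(p')$ and thus $v_{j'}\neq v_{p'}$. So $(j',p')$ is linked. Its binding is $B$ by \eqref{bd}, because the intersection above is non-zero. Therefore $p'\notin B$, that is, $p'\in C'$.\\

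\noindent\emph{Step 2: The assertion holds.}\\
Since $C$ is connected, every $x\in C$ is linked to some $x'\in C'$. By Lemma \ref{linked} (ii), we have $v_{x'}=\sigma_\alpha v_x$. Let $y\sim x$. If $y\in C$, then \emph{Step 1} applied to $(x,x')$ provides $y'$. If $y\in B$, we take $y'=y$, using Lemma \ref{linked} (iii) and $\alpha(y)=0$. Edges meeting $C'$ are treated in the same way. For all other edges, $\alpha$ vanishes at both ends and we take $(x',y')=(x,y)$.
\end{proof}

Let $W'_B\subseteq W_B$ denote the span of the roots with binding $B$.

\begin{lem}\label{orth}
Let $B$ be a binding.
\begin{itemize}
\item[(i)] If $B'\neq B$ is another binding, then $W'_B\perp W_{B'}$.
\item[(ii)] If $g\in W'_B$ and $f\in W$ is orthogonal to $W'_B$, then $(ug)_i$ and $(uf)_k$ commute for all $i,k$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), let $\alpha=\xi_C-\xi_{C'}$ be a root with binding $B$, and assume that $f'\in W_{B'}$ is not orthogonal to $\alpha$. Since $\dim W_{B'}\geq3$, there is a non-zero $f\in W_{B'}$ with $\sigma_\alpha f=f$. Let $t\in B'$ and choose $y\sim t$ with $f(y)\neq0$. The edge $(t',y')$ given by Lemma \ref{move} satisfies $f(t')=f(t)=0$ and $f(y')=f(y)\neq0$. So $t'\in B'$ by \eqref{bd}, and we get
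\[
0=f'(t)-f'(t')=\langle f'-\sigma_\alpha f',v_t\rangle.
\]
The right hand side is $\alpha(t)$ times a non-zero constant. Thus $\alpha$ vanishes on $B'$, and $C$ lies in one component of $\Gamma-B'$. It is therefore separated from some page with boundary $B'$. Lemma \ref{nodal} (i) gives $B=B'$, a contradiction.

For (ii), note that by (i) the orthogonal complement of $W'_B$ in $W$ is spanned by the spaces $W'_{B'}$ with $B'\neq B$ and by the vectors orthogonal to all roots. If $f$ is orthogonal to all roots, we use \eqref{comm} with the roles of $f$ and $g$ exchanged. Now let $f\in W'_{B'}$. By (i), a linked pair $(j,p)$ with $g\not\perp v_j-v_p$ has binding $B$. Then $R(j,p)\subseteq W_B$, and $f\perp W_B$ again by (i). So the commutator \eqref{comm} vanishes.
\end{proof}

\subsection{Commutative Hopf subalgebras}

\begin{thm}\label{dich}
Suppose that $\cO_W$ is not commutative. Then there are a commutative Hopf $*$-subalgebra $\cZ\subseteq\cO(G)$, a page $C$ and a function $\varphi\in F(\cZ)$ which is positive on $C$ and zero on $\partial C$.
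\end{thm}

\begin{proof}
By \eqref{comm} there is a linked pair. Let $C$ and $B$ be as in Lemma \ref{linked}. Choose orthonormal bases $(g_r)$ of $W'_B$ and $(f_s)$ of its orthogonal complement in $W$, and put $\varphi=\sum_rg_r^2$. This function is positive on $C$ and zero on $B$. The function $\varphi+\sum_sf_s^2$ is the diagonal of $P$, so it is constant on orbits. Hence
\[
(u\varphi)_i=\sum_r(ug_r)_i^2=P_{ii}1-\sum_s(uf_s)_i^2 .
\]
By Lemma \ref{orth} (ii), the first expression commutes with all $(uf_s)_k$ and the second one commutes with all $(ug_r)_k$. So $(u\varphi)_i$ is central in $\cO_W$, and Lemma \ref{blocks} (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $G\subseteq\QBic(\Gamma)$ be primitive. The components of $\Gamma$ form an invariant partition, by \eqref{inter} applied to a high power of $1+\eps$. So $\Gamma$ is connected. As $W\perp\xi$, the non-zero vectors in $W$ are not constant. Taking $\cQ=\cO_W$ or $\cQ=\cZ$, we obtain a commutative Hopf $*$-subalgebra such that $F(\cQ)$ contains a non-constant function. Primitivity gives $F(\cQ)=\C^V$, that is, $\cQ=\cO(G)$. For the last assertion, note that a partition which is invariant under $\QBic(\Gamma)$ is invariant under $\Aut(\Gamma)$.
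\end{proof}

In Section \ref{vt} we use Theorem \ref{dich} in the following form.

\begin{cor}\label{bip}
Let $\Gamma$ be connected and bipartite, but not complete bipartite. Suppose that the orbits of $G\subseteq\QBic(\Gamma)$ are the two sides of $\Gamma$. Then there is a commutative Hopf $*$-subalgebra $\cQ$ such that some function in $F(\cQ)$ is non-constant on one of the sides.
\end{cor}

\begin{proof}
The graph contains an induced path on four vertices, so $\theta>0$ by interlacing. The degree is constant on each side. Hence the functions that are constant on both sides are spanned by eigenvectors for the largest eigenvalue and its negative, and no non-zero one lies in $W$. If $\cO_W$ is commutative, we therefore take $\cQ=\cO_W$.

Otherwise, take $\cZ$, $C$ and $\varphi$ from Theorem \ref{dich}. Since $\theta>0$, the page $C$ contains an edge and thus meets both sides. So $\varphi$ is non-constant on any side that meets $\partial C$.
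\end{proof}

\subsection{Disjoint automorphisms}
The next proposition is a more precise version of Theorem \ref{thmF}.

\begin{prop}\label{disj}
Suppose that $x\mapsto v_x$ is injective and that $G$ is not classical. Then there are four distinct pages $C_1,\dots,C_4$ with the same boundary, and $\sigma,\tau\in\Aut(\Gamma)$ with the following properties. The automorphism $\sigma$ interchanges $C_1$ and $C_2$, fixes all other vertices and acts on $W$ as the reflection along $\xi_{C_1}-\xi_{C_2}$. The same holds for $\tau$ and $C_3,C_4$.
\end{prop}

\begin{proof}
The algebra $F(\cO_W)$ contains $W$, so it equals $\C^V$. Hence $\cO_W=\cO(G)$ is not commutative, and there is a linked pair $(j,p)$. Let $\alpha$ be its root and $B$ its binding. By Lemma \ref{move} and injectivity, the reflection along any root $\xi_C-\xi_{C'}$ is induced by an automorphism of $\Gamma$. This automorphism interchanges $C$ and $C'$ and fixes all other vertices.

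Let $f\in W$ be orthogonal to $W'_B$. By Lemma \ref{orth} (ii), we have
\[
0=u_{ij}\big[(u\alpha)_i,(uf)_k\big]u_{ip}=\big(\alpha(j)-\alpha(p)\big)u_{ij}(uf)_ku_{ip}
\]
for all $i,k$. So $f\perp R(j,p)$, which shows $R(j,p)\subseteq W'_B$. By Lemma \ref{linked} (i), the roots with binding $B$ therefore involve at least four pages.

If two of these roots have disjoint supports, we are done. Otherwise all of them share one page $C_1$, and there are roots $\xi_{C_1}-\xi_{C_s}$ for $s=2,3,4$. Denoting the corresponding automorphisms by $\sigma_s$, we take $\sigma=\sigma_2$ and $\tau=\sigma_4\sigma_3\sigma_4$.
\end{proof}

\section{Vertex-transitive graphs without quadrangles}\label{vt}

Until the end of the proof of Theorem \ref{thmA}, let $\Gamma$ be a connected vertex-transitive graph without quadrangles, and put $K=\Aut(\Gamma)$. By Lemma \ref{quad}, rows of adjacent vertices commute for every $G\subseteq\QBan(\Gamma)$.

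\begin{defn}
We call $G\subseteq\QBan(\Gamma)$ \emph{normalized} if $\gamma_g(u_{ij})=u_{g(i)g(j)}$ defines an automorphism of $\cO(G)$ for every $g\in K$.
\end{defn}

The quantum group $\QBan(\Gamma)$ itself is normalized. If $G$ is normalized, then $K$ permutes its orbits, so they all have the same size. Moreover, $g\in K$ maps the $\cQ$-blocks to the $\gamma_g(\cQ)$-blocks. We show that every normalized $G$ is classical, proceeding as follows.

\begin{itemize}
\item[$(1)$] Using Corollary \ref{bip}, we refine the orbits to a $K$-invariant partition whose block matrix is central.
\item[$(2)$] The quantum subgroup fixing all blocks is normalized and has smaller orbits. By induction it is classical.
\item[$(3)$] Each simple quotient of $\cO(G)$ is then described by an abelian subgroup of $K$ with a bicharacter. We show that this subgroup is trivial.
\end{itemize}

\subsection{A central block matrix}

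\begin{lem}\label{gen}
Let $G\subseteq\QBan(\Gamma)$, and let $\cQ$ be a Hopf $*$-subalgebra whose blocks all have the same size. Then $\cO(G)$ is generated by the entries of the block matrix $\bar u$ together with the rows of $u$ belonging to any one block. In particular, if $\cQ$ is commutative, then the entries of $\bar u$ are central in $\cO(G)$.
\end{lem}

\begin{proof}
Let $r\neq s$ be blocks joined by an edge. Since $F(\cQ)$ is stable under $\eps$ and $|r|=|s|$, there is $d\geq1$ such that every vertex in one of these blocks has exactly $d$ neighbors in the other. Let $y\in s$, let $x\in r$ be a neighbor of $y$, and let $b$ be any vertex, lying in the block $t$. Note that $(u\eps)_{xb}=(\eps u)_{xb}=\sum_{z\sim x}u_{zb}$.

If $d=1$, then \eqref{block} gives
\[
u_{yb}=(u\eps)_{xb}\,\bar u_{st}.
\]
If $d\geq2$, let $x'\in r$ be a second neighbor of $y$. Then $y$ is the only common neighbor of $x$ and $x'$, and we get
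\[
u_{yb}=(u\eps)_{xb}\,(u\eps)_{x'b}.
\]
In both cases, row $y$ lies in the algebra generated by $\bar u$ and the rows in $r$. The first assertion follows because $\Gamma$ is connected. If $\cQ$ is commutative, then $\bar u_{st}$ commutes with the entries of $\bar u$ and with all rows in $s$. So it is central.
\end{proof}

Taking $\cQ=\C1$, we see that for normalized $G$ the rows of any one orbit generate $\cO(G)$.

\begin{prop}\label{central}
Let $G$ be normalized with orbits of size at least two. Then there is an invariant partition of $V$ which is preserved by $K$, is strictly finer than the orbit partition, and whose block matrix has central entries.
\end{prop}

\begin{proof}
We say that a Hopf $*$-subalgebra $\cQ$ \emph{splits} an orbit if this orbit contains at least two $\cQ$-blocks. It suffices to find a commutative $\cQ$ which is stable under all $\gamma_g$ and splits an orbit. Indeed, its blocks are permuted transitively by $K$, so Lemma \ref{gen} applies.

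Assume that there is no such $\cQ$. Then no central Hopf $*$-subalgebra splits an orbit, since otherwise we could take the algebra generated by its images under the $\gamma_g$.

Let $Y$ be an invariant partition of an orbit $X$ into at least two blocks, with block matrix $\bar u$. Let $X'$ be an orbit joined to $X$ by an edge, where $X'=X$ is allowed. We define a bipartite graph $\Gamma(Y,X')$ on the disjoint union $Y\sqcup X'$ by joining $s\in Y$ to $y\in X'$ if $y$ has a neighbor in $s$.\\

\noindent\emph{Step 1: The matrix $\bar u\oplus u|_{X'}$ defines a quantum subgroup of $\QBic(\Gamma(Y,X'))$ with orbits $Y$ and $X'$. The graph $\Gamma(Y,X')$ has no isolated vertices and is not complete bipartite.}\\
The matrix counting the neighbors of $y$ in $s$ intertwines $\bar u$ and $u|_{X'}$. By \eqref{inter}, the adjacency matrix of $\Gamma(Y,X')$ commutes with $\bar u\oplus u|_{X'}$. If $y$ is adjacent to $x\in s$, then row $s$ of $\bar u$ lies in the span of row $x$ and thus commutes with row $y$. The orbits are clearly $Y$ and $X'$. Degrees are constant on orbits, so no vertex is isolated.

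If the graph were complete bipartite, the entries of $\bar u$ would commute with all rows in $X'$. These rows generate $\cO(G)$. So $\bar u$ would generate a central Hopf $*$-subalgebra splitting $X$, which we excluded.\\

\noindent\emph{Step 2: If $\cQ$ splits one orbit, then it splits all orbits.}\\
Let $\cQ$ split $X$, let $Y$ be the set of $\cQ$-blocks in $X$, and let $X'$ be joined to $X$ by an edge. If $X'$ were a single $\cQ$-block, then $\eps1_s\in F(\cQ)$ would be constant on $X'$ for every $s\in Y$. As there are no isolated vertices, $\Gamma(Y,X')$ would be complete bipartite, contradicting \emph{Step 1}. The claim follows since $\Gamma$ is connected.\\

\noindent\emph{Step 3: Some commutative Hopf $*$-subalgebra splits an orbit.}\\
Suppose not. Then all graphs $\Gamma(Y,X')$ are disconnected, by \emph{Step 1} and Corollary \ref{bip}. Here we regard functions on $Y$ as functions on $X$ that are constant on the blocks.

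Fix an orbit and an invariant partition $Y_0$ of it whose number of blocks is minimal subject to being at least two. Its block matrix $w$ defines a primitive quantum permutation group on $Y_0$. A \emph{labelling} of an orbit $X$ is a surjection $\pi:X\to Y_0$ with
\[
\sum_{b\in\pi^{-1}(t)}u_{xb}=w_{\pi(x)t}\qquad\text{for all }x\in X,\ t\in Y_0.
\]
The fibers of a labelling form an invariant partition $Y$ with block matrix $w$. Let $X'$ be joined to $X$ by an edge. The components of $\Gamma(Y,X')$ induce an invariant partition of $Y$ into at least two parts. By primitivity, these are singletons. So all neighbors in $X$ of a vertex $y\in X'$ have the same label, which we call $\pi'(y)$. The intertwining relation from \emph{Step 1} says that $\pi'$ is a labelling of $X'$.

Thus, if $x\sim y$ and some labelling gives $x$ the label $s$, then some labelling gives $y$ the label $s$. Every label occurs in the orbit we started with, and $\Gamma$ is connected. So a fixed vertex $y$ receives each $s\in Y_0$ under some labelling. Hence all entries of $w$ lie in the span of row $y$, and they commute. This is a contradiction.\\

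\noindent\emph{Step 4: We reach a contradiction.}\\
The block matrix of a commutative Hopf $*$-subalgebra generates a finite-dimensional one. So by \emph{Step 3} we can choose a commutative $\cQ$ of minimal finite dimension which splits an orbit. Fix an orbit $X$, and let $\cQ_1\neq\cQ_2$ be two of the algebras $\gamma_g(\cQ)$. By \emph{Step 2}, both split $X$. By minimality, each $\cQ_i$ is generated by the block matrix of the $\cQ_i$-blocks in $X$, and $\cQ_1\cap\cQ_2$ splits no orbit.

Let $s\subseteq X$ be a $\cQ_1$-block. Averaging $1_s$ over the $\cQ_2$-blocks gives a function in $F(\cQ_1)\cap F(\cQ_2)=F(\cQ_1\cap\cQ_2)$, by Lemma \ref{blocks} (i). This function is constant on $X$, so $s$ meets every $\cQ_2$-block $s'\subseteq X$. The rows $s$ and $s'$ of the two block matrices then lie in the span of a single row of $u$, and so they commute. Hence $\cQ_1$ and $\cQ_2$ commute. The algebras $\gamma_g(\cQ)$ therefore generate a commutative Hopf $*$-subalgebra which is stable under all $\gamma_g$ and splits $X$. This contradicts our assumption.
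\end{proof}

\subsection{Abelian subgroups with a bicharacter}

Let $\omega$ be a non-degenerate alternating bicharacter on a finite abelian group $H$. For a subgroup $I$, let $I^\perp$ be the set of $a\in H$ with $\omega(a,I)=1$. We have $I^{\perp\perp}=I$ and $(I\cap I')^\perp=I^\perp I'^\perp$. The stabilizer of a vertex $x$ in a group $H\leq K$ is denoted by $H_x$.

\begin{lem}\label{group}
Let $J$ be a normal subgroup of $K$, and let $H$ be an abelian normal subgroup of $J$ with a $J$-invariant non-degenerate alternating bicharacter $\omega$. Suppose that $H_x^\perp\subseteq H_y$ whenever $y=x$ or $y\sim x$. Then $H=1$.
\end{lem}

\begin{proof}
The $K$-conjugates of $H$ are abelian normal subgroups of $J$. By Fitting's theorem they generate a nilpotent group $M\leq J$, which is normal in $K$. Let $L$ be maximal among the abelian normal subgroups of $K$ contained in $M$.\\

\noindent\emph{Step 1: We have $L_x=1$ for all $x$.}\\
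All $L_x$ have the same order, since $K$ is transitive. If $L_x\neq L_y$ for an edge $(x,y)$, we can thus choose $a\in L_x\setminus L_y$ and $b\in L_y\setminus L_x$. The element $ab=ba$ maps $(x,y)$ to $(bx,ay)$, so $x,y,bx,ay$ is a quadrangle. Hence all $L_x$ are equal, and therefore trivial.\\

\noindent\emph{Step 2: The group $S=\{c\in C_M(L)\mid[c,M]\subseteq L\}$ satisfies $C_M(S)=L$.}\\
This is Thompson's construction of a critical subgroup, see \cite[Theorem 5.3.11]{Gor}. Both $S$ and $D=C_M(S)$ are normal in $K$ and contain $L$, and $D\leq C_M(L)$. If $D\neq L$, then $D/L$ meets the center of the nilpotent group $M/L$ non-trivially. Then $D\cap S$ is an abelian normal subgroup of $K$ properly containing $L$, which is impossible.\\

\noindent\emph{Step 3: We have $H=1$.}\\
Let $z\in(H\cap L)^\perp$ and $c\in S$. For $a\in H$, the conjugate $a^c$ lies in $a(H\cap L)$. Hence
\[
\omega(z^c,a^c)=\omega(z,a)=\omega(z,a^c).
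\]
By non-degeneracy $z^c=z$, and \emph{Step 2} gives $(H\cap L)^\perp\subseteq L$. By \emph{Step 1} we have $H_x\cap(H\cap L)=1$, and so
\[
H=H_x^\perp\,(H\cap L)^\perp\subseteq H_x^\perp L .
\]
Since $H_x^\perp\subseteq H_x$ and $H_x\cap L=1$, this forces $H_x=H_x^\perp$. Thus $H_x\subseteq H_y$ for every edge $(x,y)$. As $\Gamma$ is connected, we get $H_x=1$, and then $H=H_x^\perp=H_x=1$.
\end{proof}

An action on an algebra is \emph{ergodic} if it fixes only the scalars. The pair $(H,\omega)$ in the next proof is known from the classification of bi-Galois objects and invariant twists of finite groups \cite{Dav, EG}, and the condition $H_x^\perp\subseteq H_x$ is the coisotropy condition of \cite{MRV}. We give a direct argument, since we also need the condition for adjacent vertices.

\begin{prop}\label{ergodic}
Let $A$ be a $*$-algebra with a faithful state, generated by the entries of a magic unitary $w$ whose rows are indexed by $V$. Assume that rows of adjacent vertices commute. Let $J$ be a normal subgroup of $K$ and $J'$ a group of permutations of the columns. If
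\[
\lambda_g(w_{ij})=w_{g(i)j}\quad(g\in J),\qquad\rho_g(w_{ij})=w_{ig(j)}\quad(g\in J')
\]
define ergodic actions on $A$, then $A$ is commutative.
\end{prop}

\begin{proof}
\noindent\emph{Step 1: The algebra $A$ is finite-dimensional.}\\
Write $V=\{1,\dots,n\}$ and put $m_{\mathbf j}=w_{1j_1}\cdots w_{nj_n}$ for each $n$-tuple $\mathbf j$ of columns. Summing over $j_n,\dots,j_1$ in turn gives $\sum_{\mathbf j}m_{\mathbf j}\lambda_g(m_{\mathbf j}^*)=\delta_{g,1}1$. Hence every $a\in A$ satisfies
\[
a=\sum_{\mathbf j}m_{\mathbf j}\sum_{g\in J}\lambda_g(m_{\mathbf j}^*a).
\]
The inner sums are scalars by ergodicity, so the $m_{\mathbf j}$ span $A$.\\

Having a faithful state, $A$ is a direct sum of matrix algebras. Each of the two actions permutes the summands transitively. Fix a summand $A_0$, and let $H\leq J$ and $H'\leq J'$ be its stabilizers. Both act ergodically on $A_0$, as one sees by summing the translates of a fixed element. On $A_0$ we write $\lambda_a=\Ad U_a$ for $a\in H$ and $\rho_b=\Ad U'_b$ for $b\in H'$, with unitaries $U_a,U'_b\in A_0$. Each of the two families spans a unital $*$-subalgebra with trivial commutant, so each spans $A_0$. Let $A_x\subseteq A_0$ be the span of the image of row $x$. This is a commutative unital subalgebra. Since entries in a column are orthogonal, $\lambda_a$ fixes $A_x$ pointwise if and only if $a\in H_x$. In particular, $H$ acts faithfully on $A_0$.\\

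\noindent\emph{Step 2: The group $H$ is abelian and normal in $J$, and $\lambda_a(U_b)=\omega(a,b)U_b$ defines a $J$-invariant non-degenerate alternating bicharacter on $H$.}\\
The two actions commute, so $\lambda_a(U'_b)$ implements the same automorphism as $U'_b$ and is a multiple of it. Thus the $\lambda_a$ have a spanning set of common eigenvectors, and $H$ is abelian. It follows that $\omega$ is a well-defined alternating bicharacter. It is non-degenerate because $H$ acts faithfully.

In this way every summand of $A$ determines a pair consisting of a subgroup of $J$ and a bicharacter. For $g\in J$, the pair of $\lambda_g(A_0)$ is the conjugate of $(H,\omega)$ by $g$. For $g'\in J'$, the pair of $\rho_{g'}(A_0)$ is $(H,\omega)$ itself. Since every $\lambda_g(A_0)$ equals some $\rho_{g'}(A_0)$, the claim follows.\\

\noindent\emph{Step 3: We have $A_0=\C$.}\\
The $U_a$ form a basis of $A_0$ consisting of eigenvectors for distinct characters of $H$. So each $U'_b$ is a multiple of some $U_a$, and every $a$ occurs because the $U'_b$ span $A_0$. Hence $H$ and $H'$ induce the same group of automorphisms of $A_0$.

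The algebra $A_x$ is stable under $H'$, and therefore under $H$. So it is spanned by the $U_a$ with $a$ in some subgroup $I_x\leq H$. Its pointwise stabilizer is $I_x^\perp=H_x$. If $y=x$ or $y\sim x$, then $A_x$ and $A_y$ commute, which means
\[
H_x^\perp=I_x\subseteq I_y^\perp=H_y.
\]
Lemma \ref{group} yields $H=1$, so $A_0=\C$. As $A_0$ was an arbitrary summand, $A$ is commutative.
\end{proof}

\subsection{Proof of the main theorem and its corollaries}

\begin{proof}[Proof of Theorem \ref{thmA}]
We show that every normalized $G$ is classical, by induction on the size of its orbits. If this size is one, then $u$ is the identity matrix.

Otherwise, let $\bar u$ be the central block matrix from Proposition \ref{central}. It generates the function algebra of a finite group $Q$. Let $e_q$, $q\in Q$, be the minimal projections of this algebra, so that $\Delta(e_q)=\sum_{rs=q}e_r\otimes e_s$. Then $\cO(G)$ is the direct sum of the algebras $\cO_q=e_q\cO(G)$.

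The summand $\cO_1$ is the quotient of $\cO(G)$ by the relations $\bar u_{st}=\delta_{st}$. These generate a Hopf $*$-ideal which is stable under all $\gamma_g$. So $\cO_1$ defines a normalized quantum permutation group whose orbits are contained in the blocks. By induction, $\cO_1$ is the function algebra of a subgroup $J\leq K$. This subgroup is normal, because it is normalized.

Each $g\in J$ gives a character $\chi_g$ of $\cO(G)$ with $\chi_g(u_{ij})=\delta_{i,g(j)}$. The $*$-automorphisms $\lambda_g=(\chi_{g^{-1}}\otimes\id)\Delta$ and $\rho_g=(\id\otimes\chi_g)\Delta$ map $u_{ij}$ to $u_{g(i)j}$ and $u_{ig(j)}$, respectively. They fix all $e_q$ and preserve $h$. The functional $h(e_1\,\cdot\,)$ is thus a non-zero translation invariant measure on $J$. So it equals $c\sum_{g\in J}\chi_g$ for some $c>0$. For $a\in\cO_q$ we have $\Delta(a)=\Delta(a)\Delta(e_q)$, and hence
\[
\Delta(a)(1\otimes e_1)=\Delta(a)(e_q\otimes e_1)=\Delta(a)(e_q\otimes1).
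\]
Applying $\id\otimes h$ gives
\[
c\sum_{g\in J}\rho_g(a)=h(a)e_q .
\]
So $\rho$ is ergodic on $\cO_q$, and by symmetry so is $\lambda$. The algebra $\cO_q$ is generated by the magic unitary $e_qu$ and has the faithful state $h/h(e_q)$. By Proposition \ref{ergodic}, it is commutative. Hence $\cO(G)$ is commutative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
In both cases $\Gamma$ is vertex-transitive, and $\Aut(\Gamma)$ is transitive on the unoriented paths of length two. For (i) this holds because a transitive group on three points is transitive on unordered pairs. By Theorem \ref{thmA}, $\Gamma$ contains a quadrangle. So there is $\mu\geq2$ such that any two distinct vertices have $0$ or $\mu$ common neighbors.

We now count as in \cite{Mul}. Fix a vertex $x$. We claim that a vertex $y$ at distance $r\geq1$ from $x$ has at least $r$ neighbors at distance $r-1$. Let $z$ be one of them. By induction, $z$ has at least $r-1$ neighbors at distance $r-2$ from $x$. Each of these has $\mu-1$ common neighbors $z'\neq z$ with $y$. Each $z'$ arises at most $\mu-1$ times, since $y$ is one of the $\mu$ common neighbors of $z$ and $z'$. This proves the claim.

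The numbers $k_r$ of vertices at distance $r$ from $x$ therefore satisfy $(r+1)k_{r+1}\leq(k-r)k_r$. Hence $k_r\leq\binom kr$ and $|V|\leq2^k$, which is (ii). Part (i) follows, since $K_4$, $K_{3,3}$ and the cube are the only connected cubic arc-transitive graphs with at most eight vertices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Let $\Gamma,\Gamma'$ be quantum isomorphic, with adjacency matrices $\eps,\eps'$. This means that the universal $*$-algebra $A$ generated by a magic unitary $w$ with $\eps w=w\eps'$ is non-zero. By \cite{BCE}, $A$ is then a bi-Galois object for $\QBan(\Gamma)$ and $\QBan(\Gamma')$ with a faithful invariant state. In particular, the two canonical actions are ergodic. By Theorem \ref{thmA}, they are the actions of $\Aut(\Gamma)$ on the rows and of $\Aut(\Gamma')$ on the columns of $w$. The proof of Lemma \ref{quad} shows that rows of adjacent vertices commute. So $A$ is commutative and finite-dimensional by Proposition \ref{ergodic} and its proof. A character of $A$ maps $w$ to an isomorphism between the graphs.
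\end{proof}

\section{Distance-regular graphs}\label{drg}

In this section we show that the configuration of Proposition \ref{disj} cannot occur in a distance-regular graph, unless it is complete multipartite.

\begin{lem}\label{inj}
If $\Gamma$ is distance-regular of diameter at least two, then $P_{xy}$ depends only on $d(x,y)$, and $P_{xy}<P_{xx}$ for $x\neq y$. In particular, $x\mapsto v_x$ is injective.
\end{lem}

\begin{proof}
This is standard. We have $P_{xy}=P_{xx}\,\eta_{d(x,y)}$, where $\eta_0=1$, $\eta_1=\theta/k$ and $c_i\eta_{i-1}+a_i\eta_i+b_i\eta_{i+1}=\theta\eta_i$. The sequence $(\eta_i)$ has exactly one sign change \cite[Corollary 4.1.2]{BCN}. Let $k_i$ be the number of vertices at distance $i$ from a given vertex. Since $\sum_ik_i\eta_i=0$, all partial sums are non-negative. Summing the recursion gives
\[
k_ib_i(\eta_i-\eta_{i+1})=(k-\theta)\sum_{s\leq i}k_s\eta_s\geq0.
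\]
Hence $\eta_i\leq\eta_1<1$ for $i\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The second assertion follows from the first, because $\QBan(\Gamma)=\QBic(\Gamma)$ holds in the two cases by Lemma \ref{quad} and by \cite[Lemma 3.5]{S}, respectively.

Assume that $\QBic(\Gamma)$ is not classical. By Lemma \ref{inj}, we can choose $C_1,\dots,C_4$, $\sigma$ and $\tau$ as in Proposition \ref{disj}. Let $B$ be the common boundary of the pages, and put $c=c_2$.\\

\noindent\emph{Step 1: Every $t\in B$ has exactly one neighbor $t_s$ in each $C_s$.}\\
By symmetry, let $s=1$ and put $\alpha=\xi_{C_1}-\xi_{C_2}$. Let $x,y\in C_1$ be neighbors of $t$. Since $\sigma$ fixes $t$, we have $d(x,\sigma x)=d(y,\sigma y)=d(y,\sigma x)=2$. The vector
\[
v_x-v_{\sigma x}=2\alpha(x)\,\alpha/\|\alpha\|^2
\]
thus has the same norm as $v_y-v_{\sigma y}$, which gives $\alpha(x)=\alpha(y)$. Hence $\langle v_y,v_x-v_{\sigma x}\rangle=\langle v_x,v_x-v_{\sigma x}\rangle$, that is, $P_{yx}=P_{xx}$. Lemma \ref{inj} yields $x=y$.\\

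\noindent\emph{Step 2: The vertices $t_1,\dots,t_4$ have the same set $T(t)$ of neighbors in $B$. The sets $T(t)$ have size $c$ and partition $B$. Moreover, $a_1\leq c-1$.}\\
The neighbors of $t_1$ in $B$ are exactly the common neighbors of $t_1$ and $\sigma t_1$, so there are $c$ of them. The same holds for every $t_s$. Any two of the $t_s$ are at distance two, and their $c$ common neighbors lie in $B$. This gives the first claim. If $t'\in T(t)$, then $t'_1=t_1$ and thus $T(t')=T(t)$. Finally, the common neighbors of $t$ and $t_1$ lie in $T(t)\setminus\{t\}$ by \emph{Step 1}.\\

\noindent\emph{Step 3: We have $c=1$.}\\
Assume $c\geq2$ and fix $t\in B$. If $C_1=\{t_1\}$, then $c_2=k$ and $\Gamma$ is complete multipartite. So $t_1$ has a neighbor $x\in C_1$. By \emph{Step 1}, we have $d(x,t)=2$, and $t_1$ is the only common neighbor of $x$ and $t$ in $C_1$. Hence $x$ has a neighbor $t'\in B$. Then $x=t'_1$, and $T(t')$ is disjoint from $T(t)$.

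Each $y\in T(t')$ is at distance two from $t_1$. Their common neighbors are $x$ and $c-1$ vertices of $T(t)$. So two distinct vertices of $T(t')$ have at least $c-2$ common neighbors in $T(t)$, and they also have the common neighbors $t'_1,\dots,t'_4$. This gives at least $c+2$ common neighbors, which is more than both $c_2$ and $a_1$. This is a contradiction.\\

\noindent\emph{Step 4: The case $c=1$ is impossible.}\\
By \emph{Step 2} we have $a_1=0$, so the girth $g$ is at least five. Put $m=\lfloor g/2\rfloor$. Every path of length $m$ is a shortest path. It lies on a cycle of length $g$, because $c_m\geq2$ if $g$ is even and $a_m\geq1$ if $g$ is odd. Fix $t\in B$. By extending the path $t_3,t,t_1$, we find a cycle of length $g$ containing it.

Let $Z$ be any such cycle. Follow $Z$ from $t$ in both directions until it meets $B$ again. We obtain two edge-disjoint paths, each with two distinct ends in $B$, whose interiors lie in $C_1$ and $C_3$, respectively. Each of them forms a cycle with its image under $\sigma$ or $\tau$, so each has length at least $g/2$. Hence $g=2m$, and the two paths end in the same vertex. We conclude that on every such cycle, the vertex opposite to $t$ lies in $B$.

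Fix $Z$ and call this vertex $t'$. The two paths and their images show $c_m\geq4$. The vertex $z=t'_1$ is at distance $m$ from $t_3$, along the path $t_3,t,t_1,\dots,z$ in $Z$. Apart from its predecessor on this path, $z$ has $c_m-1\geq3$ neighbors at distance $m-1$ from $t_3$. Each of them lies opposite to $t$ on a cycle of length $g$ containing this path, and thus belongs to $B$. But $z$ has only $c=1$ neighbor in $B$ by \emph{Step 2}. This contradiction completes the proof.
\end{proof}

\end{document}
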